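# A short proof that the doubling map model has connected essential spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik and Fillman proved that a half-line Schrödinger operator with potential $f(2^n\omega)$, where $f$ is continuous, almost surely has connected essential spectrum. We give a short proof that uses only basic Hilbert space theory. A gap would produce spectral projections $P_t$, $t\in\mathbb R$, satisfying $\operatorname{rank}P_h=-\operatorname{rank}P_{-h}$ for every dyadic rational $h$. This forces all of them to vanish.

## 1. Introduction

Let $f:\mathbb R\to\mathbb R$ be continuous and $1$-periodic. For $\omega\in\mathbb T=\mathbb R/\mathbb Z$, define $H_\omega$ on $\ell^2(\mathbb Z_+)$ by
$$
(H_\omega\psi)(n)=\psi(n+1)+\psi(n-1)+f(2^n\omega)\psi(n),\qquad n\ge0,\quad \psi(-1)=0 .
$$

**Theorem.** *There is a compact interval $\Sigma$ such that $\sigma_{\rm ess}(H_\omega)=\Sigma$ whenever $\{2^n\omega:n\ge0\}$ is dense in $\mathbb T$.*

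Lebesgue almost every $\omega$ has a dense orbit, because its binary expansion contains every finite word. So the almost sure essential spectrum is connected for every $f\in C(\mathbb T,\mathbb R)$. This is the main theorem of Damanik and Fillman [4].

### Previous results

Bourgain and Schlag [2] showed that the spectrum almost surely contains $[f(0)-2,f(0)+2]$.

The proof of connectedness in [4] passes to the Smale–Williams solenoid and an ergodic measure on it. It uses Johnson's theorem to obtain an invariant section of the transfer matrix cocycle, and it classifies circle-valued maps on a suspension up to homotopy. The Johnson–Schwartzman gap labelling theorem [5, 8] then shows that the integrated density of states is an integer in every gap.

Damanik, Fillman and Zhang [6] extended this proof to Jacobi matrices with nonvanishing off-diagonal entries. Damanik, Emilsdóttir and Fillman [3] gave a second proof, valid for all continuous Jacobi coefficients, by computing the Schwartzman group of the whole solenoid. They combine gap labelling with Scheffer's homotopy classification of circle-valued maps on compact connected groups. The recent paper [9] deduces connectedness for divergence-type operators from [3]. All the proofs I know of rest on gap labelling.

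### What is new

The contribution of this note is the proof. It does not use or reprove gap labelling or Johnson's theorem. It involves no transfer matrices, oscillation theory, rotation numbers, density of states or suspensions. It assumes only four textbook tools:

- the continuous functional calculus;
- Weierstrass approximation;
- the min–max principle;
- Weyl's criterion, with the resulting invariance of the essential spectrum under finite rank perturbations.

The main observation concerns the potentials $f(2^nt)$, with $n\in\mathbb Z$ and $t$ *real*. Translating $t$ by a dyadic rational is a compact perturbation. This perturbation depends continuously on $t$ in norm, although the operators themselves are in general only strongly continuous. An integer-valued index must therefore be constant in $t$, and comparing two of its values proves the theorem.

The supporting ideas are known. The passage to whole-line operators follows [7] and [4], and Lemma 1 is a standard Weyl sequence argument. Lemma 3 is the homotopy invariance of the index of a pair of projections, proved with the anticommutation argument found in Avron, Seiler and Simon [1]. Both lemmas are proved in full below.

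## 2. The proof

For $t\in\mathbb R$, define $L_t$ on $\ell^2(\mathbb Z)$ by
$$
(L_t\psi)(n)=\psi(n+1)+\psi(n-1)+f(2^nt)\psi(n),\qquad n\in\mathbb Z .
$$
These operators are self-adjoint and uniformly bounded. They are strongly continuous in $t$, as one sees on finitely supported vectors. Define the compact set
$$
\Sigma=\overline{\bigcup_{t\in\mathbb R}\sigma(L_t)} .
$$

**Lemma 1.** *If $\omega$ has a dense orbit, then $\sigma_{\rm ess}(H_\omega)=\Sigma$.*

*Proof.* Represent $\omega$ by a real number. Cutting the bond between the sites $-1$ and $0$ is a rank two perturbation of $L_\omega$, and the resulting operator has $H_\omega$ as a direct summand. Hence $\sigma_{\rm ess}(H_\omega)\subset\sigma(L_\omega)\subset\Sigma$.

Conversely, let $t\in\mathbb R$ and $E\in\sigma(L_t)$. For each $j\ge1$, choose $k_j\ge0$ with $2^{k_j}\omega$ within $4^{-j}$ of $2^{-j}t$ modulo $1$, and put $n_j=k_j+j$. For $n\ge-j$, multiplying by the integer $2^{n+j}$ shows that $2^{n+n_j}\omega$ is within $2^{n-j}$ of $2^nt$ modulo $1$. Thus $n_j\to\infty$ and
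$$
f(2^{n+n_j}\omega)\to f(2^nt)\qquad\text{for every }n\in\mathbb Z .
$$
So for every finitely supported unit vector $\varphi\in\ell^2(\mathbb Z)$,
$$
\|(H_\omega-E)\varphi(\cdot-n_j)\|\to\|(L_t-E)\varphi\| .
$$
The right side can be made arbitrarily small by the choice of $\varphi$, and the translates $\varphi(\cdot-n_j)$ tend weakly to $0$. By Weyl's criterion, $E\in\sigma_{\rm ess}(H_\omega)$. Since the essential spectrum is closed, it contains $\Sigma$. ∎

By a *compact path* we mean a norm continuous map from $\mathbb R$ to the compact operators. Linear combinations and uniform limits of compact paths are compact paths.

**Lemma 2.** *Let $g\in C(\Sigma)$ and let $h$ be a dyadic rational. Then $g(L_t)$ is strongly continuous in $t$, and $t\mapsto g(L_t)-g(L_{t-h})$ is a compact path.*

*Proof.* We have $\|g(L_t)\|\le\sup_\Sigma|g|$ for all $t$. By Weierstrass approximation, it therefore suffices to treat $g(x)=x^k$. Strong continuity is then clear.

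The operator $W_t=L_t-L_{t-h}$ is diagonal, with entries
$$
f(2^nt)-f(2^nt-2^nh).
$$
For large positive $n$ these vanish for all $t$, because $2^nh\in\mathbb Z$. As $n\to-\infty$ they tend to $0$ uniformly in $t$, because $2^nh\to0$ and $f$ is uniformly continuous. So $W_t$ is the uniform limit of its truncations to $|n|\le N$, and is a compact path.

A compact path $K_t$ remains one when multiplied by a bounded, strongly continuous, self-adjoint family $X_t$. Indeed, strong convergence of bounded operators is uniform on compact sets, so
$$
\|X_sK_s-X_tK_t\|\le\|X_s\|\,\|K_s-K_t\|+\|(X_s-X_t)K_t\|\to0\qquad(s\to t).
$$
Taking adjoints handles multiplication on the right. Hence
$$
L_t^k-L_{t-h}^k=\sum_{i=0}^{k-1}L_t^{\,i}\,W_t\,L_{t-h}^{\,k-1-i}
$$
is a compact path. ∎

**Lemma 3.** *Let $A_t$ be a compact path such that each $A_t$ is a difference of two orthogonal projections. Then*
$$
\iota(A_t)=\dim\ker(A_t-1)-\dim\ker(A_t+1)
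$$
*does not depend on $t$.*

*Proof.* Write $A=A_t=P-Q$ and put $B=1-P-Q$. Expanding gives
$$
AB=-BA,\qquad B^2=1-A^2 .
$$
For $0<\lambda<1$, the first identity shows that $B$ maps each of $\ker(A-\lambda)$ and $\ker(A+\lambda)$ into the other. The second shows that it does so injectively. So $\lambda$ and $-\lambda$ have the same multiplicity. Since $-1\le A\le1$, it follows that for every $c\in(0,1)$,
$$
\iota(A)=\#\{\text{eigenvalues of }A\text{ above }c\}-\#\{\text{eigenvalues of }A\text{ below }-c\}.
$$
Both counts are taken with multiplicity, and both are finite by compactness.

Given $t_0$, choose $c\in(0,1)$ with $\pm c\notin\sigma(A_{t_0})$. By the min–max principle, both counts are constant for $t$ near $t_0$. Thus $\iota(A_t)$ is locally constant on $\mathbb R$, hence constant. ∎

**Proof of the Theorem.** By Lemma 1, it remains to show that $\Sigma$ is an interval. Suppose that some real $E\notin\Sigma$ has points of $\Sigma$ on both sides. The operator $L_0$ has constant potential, so its spectrum is the interval $[f(0)-2,f(0)+2]$. This interval lies on one side of $E$. Let $g$ be the indicator function of the other side.

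Then $g$ is continuous on $\Sigma$, each $P_t=g(L_t)$ is an orthogonal projection, and $P_0=0$.

Let $h$ be a dyadic rational. By Lemma 2, $A_t=P_t-P_{t-h}$ is a compact path. It satisfies $A_h=P_h$ and $A_0=-P_{-h}$, so Lemma 3 gives
$$
\operatorname{rank}P_h=\iota(A_h)=\iota(A_0)=-\operatorname{rank}P_{-h}.
$$
Ranks are nonnegative, so $P_h=0$.

The dyadic rationals are dense and $P_t$ is strongly continuous, so $P_t=0$ for all $t$. Hence $g$ vanishes on every $\sigma(L_t)$, and by continuity on $\Sigma$. This contradicts the choice of $E$. ∎

## 3. The same proof for block Jacobi matrices

The argument never solves the eigenvalue equation, so it also handles singular and matrix-valued coefficients. Let $a,b:\mathbb T\to\mathbb C^{r\times r}$ be continuous, with $b$ Hermitian and with no invertibility assumption on $a$. On $\ell^2(\mathbb Z_+;\mathbb C^r)$, define
$$
(J_\omega\psi)(n)=a(2^n\omega)\psi(n+1)+a(2^{n-1}\omega)^*\psi(n-1)+b(2^n\omega)\psi(n),
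$$
where the middle term is omitted for $n=0$.

**Proposition.** *The set $\sigma_{\rm ess}(J_\omega)$ is the same for all $\omega$ with a dense orbit, and it has at most $r$ connected components.*

*Proof.* Define $L_t$ by the same formula with $t\in\mathbb R$ and $n\in\mathbb Z$, and define $\Sigma$ as before. The proofs of Lemmas 1 and 2 apply with two changes: the cut has rank at most $2r$, and $W_t$ is block tridiagonal instead of diagonal.

By the Fourier transform, $\sigma(L_0)$ is a union of $r$ intervals, possibly degenerate. They are the ranges of the ordered eigenvalues of $a(0)e^{i\theta}+a(0)^*e^{-i\theta}+b(0)$ as $\theta$ varies.

If $\Sigma$ had more than $r$ components, cutting it in $r$ gaps would split it into $r+1$ disjoint nonempty compact sets. Each of the $r$ intervals lies in one of these sets, so one set misses $\sigma(L_0)$. Its indicator function $g$ is continuous on $\Sigma$ and satisfies $g(L_0)=0$. The proof of the Theorem now gives $g=0$ on $\Sigma$, a contradiction. ∎

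The case $r=1$ recovers the general Jacobi result [3, Corollary 5.3]. For the gap labelling approach to matrix-valued operators, see Li and Wu [10].

## References

1. J. Avron, R. Seiler and B. Simon, *The index of a pair of projections*, J. Funct. Anal. 120 (1994), 220–237.
2. J. Bourgain and W. Schlag, *Anderson localization for Schrödinger operators on $\mathbb Z$ with strongly mixing potentials*, Comm. Math. Phys. 215 (2000), 143–175.
3. D. Damanik, Í. Emilsdóttir and J. Fillman, *The Schwartzman group of an affine transformation*, J. Spectr. Theory 13 (2023); arXiv:2303.03308.
4. D. Damanik and J. Fillman, *The almost sure essential spectrum of the doubling map model is connected*, Comm. Math. Phys. 400 (2023); arXiv:2204.03543.
5. D. Damanik and J. Fillman, *Gap labelling for discrete one-dimensional ergodic Schrödinger operators*, arXiv:2203.03696.
6. D. Damanik, J. Fillman and Z. Zhang, *Johnson–Schwartzman gap labelling for ergodic Jacobi matrices*, J. Spectr. Theory 13 (2023); arXiv:2208.01143.
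7. D. Damanik and R. Killip, *Almost everywhere positivity of the Lyapunov exponent for the doubling map*, Comm. Math. Phys. 257 (2005), 287–290.
8. R. Johnson, *Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients*, J. Differential Equations 61 (1986), 54–78.
9. L. Li, W. Wang and S. Zhang, *One-dimensional divergence-type Jacobi operators driven by the doubling map*, arXiv:2608.22626.
10. X. Li and L. Wu, *The fibered rotation number for ergodic symplectic cocycles and its applications: I. Gap labelling theorem*, arXiv:2503.19845.
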